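\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Sensitivity Limits on the Stochastic Gravitational Wave Background with Relative Astrometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astrometry can probe the stochastic gravitational wave background (SGWB) above the pulsar timing band, but a telescope that infers its attitude from the stars loses part of the signal. Existing forecasts evaluate this loss for particular instruments. We find the best possible weak-signal sensitivity over all arrangements of fields, stars and exposures, for any spectrum. At fixed statistical weight, the signal-to-noise ratio (SNR) is at most $0.721$ times that of an ideal detector with known attitude. Equality requires two fields $99.7^\circ$ apart, and we also obtain the sharp constant for every smaller field diameter. For round stellar images, three orthogonal fields come within $4\%$ of the best possible strain threshold. We then prove a sharp lower bound. With known reference positions, two narrow, equally weighted fields at \textit{Gaia}'s basic angle retain at least $78\%$ of the SNR of an instantaneous all-sky survey, under every scanning law. Under uniform scanning they measure every $E$ and $B$ multipole separately, so the angular pattern does not require a large field of view. Finally, with the survey parameters of earlier forecasts, we show that neither the Roman Space Telescope nor \textit{Gaia} can detect a background at the pulsar timing level once the attitude is fitted.
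\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pulsar timing arrays have reported evidence for a stochastic gravitational wave background (SGWB) at nanohertz frequencies \cite{NG15}. Following its spectrum into the microhertz range would test its origin in supermassive black hole binaries. Astrometry offers one route to that range, because a gravitational wave (GW) displaces stellar images by an angle comparable to its strain \cite{Book,Moore,Klioner,Wang21}.

Wang, Pardo, Chang and Dor\'e \cite{Wang22} studied this method for the Roman Space Telescope and \textit{Gaia}. They stressed that calibrating the pointing on the stars removes the mean deflection in the field of view (FoV), and represented the loss by an amplitude factor between $0.01$ and $1$. For a background at the pulsar timing level, they forecast a signal-to-noise ratio (SNR) of $1.2$--$120$ for Roman and $2.5$ for \textit{Gaia}. They also concluded that measuring the angular power spectrum requires an almost all-sky FoV.

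Other authors have examined further configurations. Vaglio \textit{et al.} \cite{Vaglio} derived the correlations of pair separations and found that wide pairs are far more sensitive than close ones. Geyer \textit{et al.} \cite{Geyer}, following Refs.~\cite{Klioner,Butkevich}, showed that only the differential along-scan signal survives \textit{Gaia}'s attitude fit, and simulated the effect for continuous waves. Dedicated concepts include interferometry of a few stars \cite{Fedderke} and close pairs along several lines of sight \cite{Crosta}. Most recently, Mentasti and Contaldi \cite{MC} compared two antipodal caps with all-sky coverage, and discussed the attitude as a systematic effect. The first search in \textit{Gaia} epoch astrometry \cite{DR4} approximated attitude errors by templates, since full marginalization is costly. To our knowledge, the best sensitivity that \emph{any} relative astrometric survey can reach has not been determined.

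Here we determine it. Our main result, Eq.~\eqref{eq:main}, is a sharp upper bound on the SNR as a function of the angular diameter of an exposure, together with the designs that attain it. Our second result, Eq.~\eqref{eq:scan}, is a sharp lower bound for two-field instruments under an arbitrary scanning law. The attitude is eliminated exactly in both. They revise the two conclusions of Ref.~\cite{Wang22}: the power excess is harder to detect than was forecast, while the angular pattern is accessible with arbitrarily narrow fields.

Section~\ref{sec:theory} sets out the signal and noise model. Section~\ref{sec:analysis} proves the bounds and applies them, and Sec.~\ref{sec:conclusion} summarizes. All numerical values are evaluations of the displayed formulas.

\section{Theory}
\label{sec:theory}

We first collect the known statistics of the deflection field. We then define the SNR of a survey with unknown attitude.

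\subsection{Deflections from the Background}

We assume a stationary, Gaussian, isotropic and unpolarized background in general relativity, with characteristic strain $h_c(f)$. The stars lie many GW wavelengths away.

Let $\bm e$ and $\bm e'$ be unit tangent vectors at sky positions $\bm n$ and $\bm n'$, separated by an angle $\Theta$. Let $\alpha$ and $\alpha'$ be their angles from the great circle oriented from $\bm n$ to $\bm n'$. The deflections satisfy \cite{Book,Mihaylov}
\begin{align}
&\langle \bm e\cdot\delta\bm n(\bm n,t)\;\bm e'\cdot\delta\bm n(\bm n',t')\rangle=\xi(t-t')\,K,\nonumber\\
&K=\cT(\Theta)\cos(\alpha-\alpha'),\label{eq:K}\\
&\xi(\tau)=\frac1{12}\int d\ln f\;h_c^2(f)\cos 2\pi f\tau .\label{eq:xi}
\end{align}
The astrometric analogue of the Hellings--Downs curve is $\cT(\Theta)=g(x)$, where $x=\sin^2(\Theta/2)$ and
\begin{equation}
g(x)=1-7x-\frac{6x^2\ln x}{1-x}.
\label{eq:g}
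\end{equation}

We need a few properties of $g$. It has $g(0)=1$ and $g(1)=0$. Expanding the logarithm about $x=1$ gives
\begin{equation}
g(x)=-2(1-x)+12\sum_{k\ge2}\frac{(1-x)^k}{k^3-k},
\end{equation}
so $g$ is strictly convex. Its derivative,
\begin{equation}
g'(x)=-7-\frac{6x}{1-x}-\frac{6x(2-x)\ln x}{(1-x)^2},
\end{equation}
equals $-0.0259$ at $x=0.580$ and $+0.0035$ at $x=0.585$. The unique minimum is at
\begin{equation}
x_*=0.5844,\quad \Gamma_*=99.7^\circ,\quad \cT(\Gamma_*)=-0.4423 .
\label{eq:min}
\end{equation}

\subsection{Angular Power Spectrum}

The field can be expanded in the vector harmonics $\bm Y^E_{\ell m}\propto\nabla Y_{\ell m}$ and $\bm Y^B_{\ell m}\propto\bm n\times\nabla Y_{\ell m}$, where we take the $Y_{\ell m}$ real. The coefficients are uncorrelated, with variances independent of $m$. Multipole $\ell\ge2$ carries the fraction
\begin{equation}
p_\ell=\frac{24(2\ell+1)}{(\ell-1)\ell^2(\ell+1)^2(\ell+2)}
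\label{eq:p}
\end{equation}
of the variance, shared equally between $E$ and $B$ \cite{Book,Qin}. The first values are $5/6$, $7/60$ and $3/100$, and there is no dipole.

\subsection{Attitude Fitting and the SNR}

An exposure $I$ is a finite set of measurements, made at time $t_I$, that share one unknown attitude error $\bm\omega_I$. It may contain any number of fields. Measurement $a$ records one coordinate of one star,
\begin{equation}
d_a=\bm e_a\cdot\delta\bm n(\bm n_a,t_I)+\bm\omega_I\cdot\bm r_a+\epsilon_a,
\end{equation}
where $\bm r_a=\bm n_a\times\bm e_a$. The errors $\epsilon_a$ are independent and Gaussian, with inverse variances $w_a>0$. A two-dimensional position counts as two measurements, along the axes of its error ellipse. The \emph{weight} of the exposure is $W_I=\sum_{a\in I}w_a$.

Multiply each $d_a$ by $\sqrt{w_a}$, and let $P$ project orthogonally away from all attitude errors. This projector has one block $P_I$ per exposure. The projected data $\bm y$ are the residuals of the attitude fit. Their noise is white on the range of $P$, and their signal covariance $S$ has blocks
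\begin{equation}
S_{IJ}=\xi_{IJ}B_{IJ},\qquad
B=P\,\big[\sqrt{w_aw_b}\,K_{ab}\big]\,P,
\label{eq:S}
\end{equation}
with $\xi_{IJ}=\xi(t_I-t_J)$.

For a symmetric matrix $Q$ acting on the residuals, the signal shifts the mean of $\bm y^TQ\bm y$ by $\tr QS$. The variance in pure noise is $2\tr Q^2$. By the Cauchy--Schwarz inequality the best choice is $Q\propto S$, which gives the usual weak-signal SNR (cf.~Ref.~\cite{AllenRomano}),
\begin{equation}
\rho^2=\frac12\tr S^2=\frac12\sum_{IJ}\xi_{IJ}^2\,\|B_{IJ}\|^2 .
\label{eq:rho}
\end{equation}
Here $\|\cdot\|$ is the Frobenius norm. Note that $\rho$ is quadratic in the strain.

This quantity limits every test based on the residuals, at any signal strength. If $s_i$ are the eigenvalues of $S$, the relative entropy of the signal hypothesis with respect to noise is $\frac12\sum_i[s_i-\ln(1+s_i)]\le\rho^2/2$. Pinsker's inequality then bounds the detection and false alarm probabilities by
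\begin{equation}
P_{\rm det}-P_{\rm fa}\le\rho/2 .
\label{eq:pinsker}
\end{equation}

To compare designs at the same epochs and weights, we define the \emph{efficiency} $\eta$ by
\begin{equation}
\rho=\eta\,\rho_0,\qquad \rho_0^2=\frac12\sum_{IJ}W_IW_J\,\xi_{IJ}^2 .
\label{eq:eta}
\end{equation}
Since $|K_{ab}|\le1$, $\rho_0$ is the largest SNR possible with known attitude. It is reached by placing all the weight on one coordinate of one direction. The threshold strain scales as $\eta^{-1/2}$.

A second reference is an ideal survey that covers the whole sky uniformly, in both coordinates, in every exposure. Its attitude fit removes only a dipole and therefore costs nothing. Each of its $2(2\ell+1)$ modes at multipole $\ell$ has eigenvalue $p_\ell/[2(2\ell+1)]$ per unit weight, so
\begin{equation}
\eta_{\rm sky}^2=\sum_{\ell\ge2}\frac{p_\ell^2}{2(2\ell+1)},\qquad \eta_{\rm sky}=0.2655 .
\label{eq:sky}
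\end{equation}

\section{Analysis}
\label{sec:analysis}

We begin with the upper bound for arbitrary surveys and its consequence for the noise spectrum. We next consider round images, and then scanning instruments and the angular pattern. We finish with Roman and \textit{Gaia}.

\subsection{The Optimal Relative Survey}
\label{sec:optimal}

Consider two pointlike fields separated by a basic angle $\Gamma$. Each is measured along the arc joining them, with weight $W/2$. Let $u_1$ and $u_2$ be the displacements, taken in the same sense around the circle. The only combination of them free of the attitude is $s=(u_1-u_2)/2$ \cite{Butkevich,Geyer}. Its noise variance is $1/W$, and its signal variance is $\xi(0)\,\eta_2(\Gamma)$, where
\begin{equation}
\eta_2(\Gamma)=\frac{1-\cT(\Gamma)}{2}.
\end{equation}
An instrument that stares at these fields therefore has efficiency $\eta_2(\Gamma)$. Unequal weights $w_1,w_2$ replace $W$ by the smaller quantity $4w_1w_2/(w_1+w_2)$.

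Our main result is that no other design does better. \emph{If the stars within each exposure are separated by at most $D$, with $0<D\le\pi$, then for every spectrum, choice of stars, allocation of weights and scanning law,}
\begin{equation}
\boxed{\;\eta\le\eta_2\big(\min\{D,\Gamma_*\}\big)\le\eta_2(\Gamma_*)=0.721.\;}
\label{eq:main}
\end{equation}
\emph{The staring pair with $\Gamma=\min\{D,\Gamma_*\}$ attains the first inequality. Equality requires every exposure to consist of two equally weighted directions at this separation, measured along their arc.}

The proof subtracts from $K$ a kernel that the attitude fit annihilates, in the spirit of linear programming bounds for spherical designs \cite{DGS}. Set $\Gamma=\min\{D,\Gamma_*\}$, $\eta_2=\eta_2(\Gamma)$ and $\beta=1-\eta_2$, so that $0<\beta<1$. For $a,b$ in one exposure, define
\begin{equation}
M_{ab}=K_{ab}-\beta\,\bm r_a\cdot\bm r_b .
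\end{equation}
The projector $P_I$ annihilates the three vectors formed by the Cartesian components of $\sqrt{w_a}\,\bm r_a$. Hence $K$ may be replaced by $M$ in $B_{II}$. A projection cannot increase the Frobenius norm, so
\begin{equation}
\|B_{II}\|^2\le\sum_{a,b\in I}w_aw_bM_{ab}^2 .
\label{eq:gauge}
\end{equation}

We now bound each $M_{ab}$. Let $\bm z$ be the normal to the oriented great circle through the two stars, and $\bm e_\parallel$ its local tangent. Then $\bm r=\bm z\cos\alpha-\bm e_\parallel\sin\alpha$, and the tangents at the two stars have scalar product $\cos\Theta$. With Eq.~\eqref{eq:K}, this gives
\begin{align}
M_{ab}&=M_\parallel\cos\alpha\cos\alpha'+M_\perp\sin\alpha\sin\alpha',\label{eq:M}\\
M_\parallel&=g(x)-\beta,\qquad M_\perp=g(x)-\beta+2\beta x.\nonumber
\end{align}
For $\Theta\le D$ we have $\cT(\Gamma)\le g(x)\le1$, which is equivalent to $|M_\parallel|\le\eta_2$. At $x=0$ both coefficients equal $\eta_2$. For $x>0$ we have $M_\perp>M_\parallel\ge-\eta_2$, while $M_\perp<\eta_2$ is equivalent to
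\begin{equation}
\frac{1-g(x)}{x}>2\beta .
\label{eq:chord}
\end{equation}
The left side decreases with $x$, because $g$ is convex and $g(0)=1$. If $D\le\Gamma_*$, it is at least $[1-g(x_*)]/x_*>2.4>2\beta$. If $D>\Gamma_*$, it is at least $1-g(1)=1$, while $2\beta=0.558$. Thus Eq.~\eqref{eq:chord} holds in both cases.

Since $|\cos\alpha\cos\alpha'|+|\sin\alpha\sin\alpha'|\le1$, it follows that $|M_{ab}|\le\eta_2$. Equation~\eqref{eq:gauge} becomes
\begin{equation}
\|B_{II}\|\le\eta_2W_I .
\label{eq:one}
\end{equation}

Different exposures may point anywhere. However, $B$ is positive semidefinite, so its blocks can be written as $B_{IJ}=X_IX_J^T$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|B_{IJ}\|^2=\tr(X_I^TX_I\,X_J^TX_J)\le\|B_{II}\|\,\|B_{JJ}\| .
\label{eq:cross}
\end{equation}
Substituting Eqs.~\eqref{eq:one} and \eqref{eq:cross} into Eq.~\eqref{eq:rho} proves Eq.~\eqref{eq:main}.

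Equality requires $|M_{ab}|=\eta_2$ for every pair in every exposure. For distinct directions we have $|M_\perp|<\eta_2$ and $M_\parallel<\eta_2$. We therefore need $M_\parallel=-\eta_2$ and $|\cos\alpha\cos\alpha'|=1$. This means that $\Theta=\Gamma$ and that both measurements lie along the arc. Three such directions would be equidistant on one great circle, which would force $\Gamma=120^\circ>\Gamma_*$. A single direction retains no signal. There are thus exactly two directions, and the factor $4w_1w_2/(w_1+w_2)$ requires equal weights. This completes the proof.

An unknown attitude therefore raises the best achievable strain threshold by only $18\%$. \textit{Gaia}'s basic angle of $106.5^\circ$ gives $\eta_2=0.716$, or $99.3\%$ of the optimum. For a single narrow field, the inequality $g\ge1-7x$ gives
\begin{equation}
\eta\le\tfrac78D^2,
\label{eq:small}
\end{equation}
and the constant is sharp as $D\to0$. Thus the amplitude factor $\sqrt\eta$ for mean subtraction, estimated in Refs.~\cite{Wang21,Wang22}, is at most $0.94D$.

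The bound also survives further calibration. Fitting plate distortions, parallaxes or basic angle terms applies one more projection, which cannot raise $\rho$. If positions and proper motions are fitted, we may first subtract a straight line in time from $\delta\bm n(\bm n,t)$ without changing the residuals. Choosing this line by the same linear rule at every $\bm n$ preserves Eq.~\eqref{eq:K}, with a new temporal covariance $\tilde\xi_{IJ}$. The proof did not use stationarity, so
\begin{equation}
\rho\le\eta_2(\min\{D,\Gamma_*\})\;\rho_0[\tilde\xi].
\label{eq:postfit}
\end{equation}
If the line is the least-squares fit with weights $W_I$, the staring pair again gives equality, since its data reduce to the single detrended series $s(t_I)$.

\subsection{Frequency Power Spectrum and Photon Noise}

Take equal weights $W$, cadence $\Delta t$ and duration $T_{\rm obs}$. For a smooth spectrum well above $1/T_{\rm obs}$ and below the Nyquist frequency, the sum in Eq.~\eqref{eq:eta} becomes $\rho_0^2\simeq\frac12(W/\Delta t)^2T_{\rm obs}\int\xi^2d\tau$. Parseval's theorem and Eq.~\eqref{eq:xi} then give
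\begin{equation}
\rho^2\simeq T_{\rm obs}\int df\left(\frac{h_c}{h_n}\right)^4,\qquad
h_n^2=\frac{24f\Delta t}{\eta W}.
\label{eq:hn}
\end{equation}

The weight is itself limited by the optics. With $N$ photons of wavelength $\lambda$, the centroid error along an axis is at least $\lambda/(4\pi\Delta\sqrt N)$, where $\Delta$ is the rms extent of the pupil along that axis \cite{Lindegren}. A pupil inside a circle of diameter $L$ has $\Delta_1^2+\Delta_2^2\le L^2/4$. Hence $W/\Delta t\le(2\pi L/\lambda)^2\dot N$, where $\dot N$ is the total detected photon rate. Equations~\eqref{eq:main} and \eqref{eq:hn} imply
\begin{equation}
h_n(f)\ge0.918\,\frac{\lambda}{L}\sqrt{\frac{f}{\dot N}} .
\end{equation}
This limit is approached by two ideal two-element interferometers with a common attitude, viewing stars $99.7^\circ$ apart, with both baselines in the plane of the stars. Instruments of this general kind were proposed in Ref.~\cite{Fedderke}.

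\subsection{Round Images}

An imaging telescope usually measures both coordinates of a star equally well, and so cannot place all its weight along one arc. \emph{For such surveys the best efficiency satisfies}
\begin{equation}
0.418<\eta^{\rm round}_{\rm max}<0.453 .
\label{eq:round}
\end{equation}

For the lower bound, stare at three orthogonal directions $\bm n_1,\bm n_2,\bm n_3$. The six measurements $u_{ij}=\bm n_j\cdot\delta\bm n(\bm n_i)$, with $i\ne j$, each have weight $W/6$. Rotations produce exactly the antisymmetric part of $u_{ij}$. The residuals are therefore the three combinations $(u_{ij}+u_{ji})/\sqrt2$. By Eq.~\eqref{eq:K}, in units of $\xi$, each has variance $1-g_0$ and each pair has covariance $g_0/2$, where $g_0=g(1/2)=3\ln2-5/2$. Thus
\begin{equation}
\eta^2=\frac{(1-g_0)^2}{12}+\frac{g_0^2}{24},\qquad\eta=0.419 .
\end{equation}

For the upper bound, note that Eqs.~\eqref{eq:gauge} and \eqref{eq:M} hold for any $\beta$. Summing over both coordinates of each star gives $\|B_{II}\|^2\le\frac14W_I^2\max_xH(x,g(x))$, where
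\begin{equation}
H(x,v)=(v-\beta)^2+(v-\beta+2\beta x)^2 .
\end{equation}
The graph of $g$ lies below the chord $v=1-x$. It lies above its tangents at $x=0$ and $x=1/2$, and above $v=-0.443$. The second tangent has slope $18\ln2-13$. Together with $x=1$, these lines bound a polygon. For $\beta=0.36$, its vertices and the values of $H$ are
\begin{equation*}
\begin{array}{c|ccccc}
x&0&0.179&0.543&1&1\\
v&1&-0.253&-0.443&-0.443&0\\ \hline
H&0.8192&0.609&0.815&0.652&0.259
\end{array}
\end{equation*}
Since $H$ is convex, its maximum on the polygon is at a vertex. Equation~\eqref{eq:cross} then gives $\eta\le\sqrt{0.8192}/2<0.453$, which proves Eq.~\eqref{eq:round}. The strain threshold of the three orthogonal fields is within $4\%$ of the optimum.

For comparison, consider the antipodal caps of Ref.~\cite{MC} in the pointlike limit, with one attitude shared between them. Their four mean displacements have weight $W/4$ each and are uncorrelated, since $\cT(\pi)=0$. The fit removes two combinations, leaving $\eta=\sqrt2/4=0.354$. At equal weight, three orthogonal fields raise this SNR by a factor of $1.18$. The optimal pair, with one-dimensional measurements, raises it by $2.04$.

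\subsection{Scanning and Angular Power Recovery}
\label{sec:scan}

A staring pair measures one time series and has no access to the angular pattern. Reference~\cite{Wang22} argued that scanning does not help, because different exposures see independent realizations of the field. By Eq.~\eqref{eq:xi}, however, the field remains correlated over times comparable to the GW period, a fact used in Ref.~\cite{DR4}. We now find how much angular information survives the attitude fit.

Let the two-field instrument of Sec.~\ref{sec:optimal}, with $0<\Gamma<\pi$, have nominal orientation $R_I\in SO(3)$ in exposure $I$. In this subsection, the reference positions of the stars and the basic angle are taken as known. Define the transfer functions
\begin{align}
F^E_\ell&=\frac12+\frac{1}{\ell(\ell+1)}\frac{d^2}{d\Gamma^2}P_\ell(\cos\Gamma),\nonumber\\
F^B_\ell&=\frac12-\frac{P_\ell'(\cos\Gamma)}{\ell(\ell+1)},
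\label{eq:F}
\end{align}
where $P_\ell$ is the Legendre polynomial. In particular, $F_2^E=\sin^2\Gamma$ and $F_2^B=\sin^2(\Gamma/2)$.

\emph{For every scanning law and every spectrum,}
\begin{equation}
\boxed{\;\sum_{\ell\ge2}\frac{p_\ell^2\big[(F^E_\ell)^2+(F^B_\ell)^2\big]}{4(2\ell+1)}\le\eta^2\le\eta_2^2(\Gamma),\;}
\label{eq:scan}
\end{equation}
\emph{and neither constant can be improved.}

To prove this, write the signal covariance of $s$ as $\xi_{IJ}k_{IJ}$. Isotropy gives $k_{IJ}=k(R_I^{-1}R_J)$, and $|k|\le\eta_2(\Gamma)$. Equation~\eqref{eq:rho} becomes
\begin{equation}
\eta^2=\sum_{IJ}\nu_{IJ}k_{IJ}^2,\qquad \nu_{IJ}=\frac{W_IW_J\xi_{IJ}^2}{2\rho_0^2}.
\label{eq:nu}
\end{equation}
The $\nu_{IJ}$ are nonnegative and sum to one. This gives the upper bound, which is attained by staring.

For the lower bound we adapt the positivity argument behind the Welch bound \cite{Welch}. By the Schur product theorem, both the matrix $\nu$ and the kernel $k^2$ are positive semidefinite. Let $\overline{k^2}$ be the average of $k^2$ over the uniform probability measure $\mu$ on $SO(3)$. Apply positivity of $k^2$ to the signed measure $\sum_Ic_I\delta_{R_I}-(\sum_Ic_I)\mu$. Since $\mu$ is invariant,
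\begin{equation}
\sum_{IJ}c_Ic_J\big(k_{IJ}^2-\overline{k^2}\big)\ge0
\end{equation}
for all real $c_I$. Two positive semidefinite matrices have a nonnegative trace product, so Eq.~\eqref{eq:nu} gives
\begin{equation}
\eta^2\ge\overline{k^2}.
\label{eq:welch}
\end{equation}

To evaluate this average, place both fields on the equator in the reference orientation. Each multipole of each parity $X\in\{E,B\}$ contributes
\begin{equation}
k^X_\ell(R)=\bm v^X_\ell\cdot \mathcal D^\ell(R)\,\bm v^X_\ell .
\end{equation}
Here $\mathcal D^\ell$ is the real rotation matrix of degree $\ell$. The $2\ell+1$ components of $\bm v^X_\ell$ are proportional to the responses of $s$ to the $\bm Y^X_{\ell m}$.

On the equator, the along-scan components of $\bm Y^E_{\ell m}$ and $\bm Y^B_{\ell m}$ are proportional to $\partial_\phi Y_{\ell m}$ and $\partial_\theta Y_{\ell m}$. The first vanishes for odd $\ell+m$ and the second for even $\ell+m$, so $\bm v^E_\ell\cdot\bm v^B_\ell=0$. Differentiating the addition theorem once at each point gives their correlation coefficients at separation $\Gamma$:
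\begin{equation}
-\frac{2}{\ell(\ell+1)}\frac{d^2P_\ell(\cos\Gamma)}{d\Gamma^2},\qquad\frac{2P'_\ell(\cos\Gamma)}{\ell(\ell+1)} .
\label{eq:long}
\end{equation}
These are $1-2F^E_\ell$ and $1-2F^B_\ell$. Each parity contributes $p_\ell/2$ to the variance of one coordinate, so $|\bm v^X_\ell|^2=p_\ell F^X_\ell/2$. The orthogonality of the rotation matrices now yields
\begin{equation}
\int k^X_\ell k^{X'}_{\ell'}\,d\mu=\delta_{\ell\ell'}\delta_{XX'}\frac{p_\ell^2(F^X_\ell)^2}{4(2\ell+1)} .
\label{eq:orth}
\end{equation}
Summing over multipoles and using Eq.~\eqref{eq:welch} proves the lower bound.

For sharpness, draw the $R_I$ independently from $\mu$. The mean of $\eta^2$ is then $\overline{k^2}+(\eta_2^2-\overline{k^2})\sum_I\nu_{II}$. The last sum vanishes as the number of equally weighted exposures per correlation time grows. This completes the proof.

At $\Gamma=106.5^\circ$ we have $F_2^E=0.919$, $F_2^B=0.642$, $F_3^E=0.152$ and $F_3^B=0.575$. These four terms give
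\begin{equation}
\eta>0.209>0.78\,\eta_{\rm sky}
\end{equation}
for every scanning law. If the two fields are unequally populated, the same bound holds with $W_I$ replaced by $4w_1w_2/(w_1+w_2)$ in $\rho_0$.

Equation~\eqref{eq:orth} also determines how well the angular spectrum is measured. Give each $C^X_\ell$ a free multiplicative amplitude. The weak-signal Fisher matrix of these amplitudes is $\rho_0^2\sum_{IJ}\nu_{IJ}(k^X_\ell)_{IJ}(k^{X'}_{\ell'})_{IJ}$. We call the scanning \emph{uniform} in the limit where the relative orientations, weighted by $\nu$, are distributed as $\mu$. The Fisher matrix is then diagonal, and comparison with Eq.~\eqref{eq:sky} gives
\begin{equation}
\frac{\Delta C^X_\ell\ (\text{two fields})}{\Delta C^X_\ell\ (\text{all sky})}=\frac1{F^X_\ell}.
\label{eq:errors}
\end{equation}

No transfer function vanishes. For $B$ modes this follows from $|P'_\ell(\cos\Gamma)|<\ell(\ell+1)/2$. For $E$ modes, $P_\ell(\cos\Gamma)$ is a sum of $\cos m\Gamma$ with positive coefficients for $m=\ell,\ell-2,\dots$. The first expression in Eq.~\eqref{eq:long} is thus a weighted average of such cosines that includes $m=1$ or $m=2$, and is less than one. Every multipole is therefore separately measurable. At \textit{Gaia}'s basic angle, the errors on the $E$ and $B$ quadrupoles exceed the all-sky values by factors of only $1.09$ and $1.56$.

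Uniform scanning requires the sky to be covered within a GW correlation time. At microhertz frequencies, it is more practical to spin about a fixed axis normal to both fields. Equation~\eqref{eq:welch} then holds with the circle group in place of $SO(3)$. Writing $\cT(\psi)=\sum_{m\ge0}b_m\cos m\psi$, we find for a difference $\psi$ in spin phase
\begin{align}
k(\psi)&=\tfrac14\big[2\cT(\psi)-\cT(\psi+\Gamma)-\cT(\psi-\Gamma)\big]\nonumber\\
&=\sum_{m\ge1}b_m\sin^2(m\Gamma/2)\cos m\psi .
\end{align}
The dependence on $m\Gamma$ is familiar from error propagation in \textit{Hipparcos} (see Ref.~\cite{Makarov} and references therein). Each multipole is a stationary process on the circle, so it contributes nonnegatively to each $b_m$. By Eq.~\eqref{eq:long}, the quadrupole contributes $5/12$ to both $b_1$ and $b_2$. At any spin rate, therefore,
\begin{equation}
\eta^2\ge\frac{25}{288}\left[\sin^4\frac\Gamma2+\sin^4\Gamma\right].
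\end{equation}
At $106.5^\circ$ this gives $\eta>0.330>1.24\,\eta_{\rm sky}$. For a fast spin, with the weighted phase differences uniformly distributed, the cosines are orthogonal. Each Fourier coefficient of $\cT$ with $\sin(m\Gamma/2)\ne0$ is then measured separately.

\subsection{Roman and \textit{Gaia}}

We adopt the parameters of Ref.~\cite{Wang22}. Roman observes $N_s=10^8$ stars $N_m=4.1\times10^4$ times each, with $\sigma=1.1$~mas. \textit{Gaia} observes $10^9$ stars $70$ times each, with $\sigma=0.7$~mas. We take a five-year span for both, and credit both with two coordinates at this precision. The total weights $W_{\rm tot}=2N_sN_m/\sigma^2$ are $2.88\times10^{29}$ and $1.22\times10^{28}~{\rm rad}^{-2}$. A Roman exposure has $D<1^\circ$, so Eq.~\eqref{eq:small} gives $\eta<2.7\times10^{-4}$. For \textit{Gaia} we use the unrestricted bound in Eq.~\eqref{eq:main}.

Let $h_c=A(f/{\rm yr}^{-1})^{-2/3}$, with no low-frequency cutoff. Although $\xi(0)$ diverges, Eq.~\eqref{eq:xi} gives a finite variance for the change of one coordinate over a time $\tau$,
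\begin{equation}
V(\tau)=\frac{A^2}{6}\left(\frac{2\pi\tau}{\rm yr}\right)^{4/3}\int_0^\infty\frac{1-\cos z}{z^{7/3}}\,dz .
\end{equation}
The integral equals $1.523$, so $V(5\,{\rm yr})=25.2A^2$.

Positions and proper motions are fitted, so Eq.~\eqref{eq:postfit} allows us to subtract the line through the deflections at the start and end of the mission. At a fraction $q$ of the mission, the remaining variance is
\begin{equation}
V(T_{\rm obs})\,q(1-q)\big[q^{1/3}+(1-q)^{1/3}-1\big].
\end{equation}
Both $q(1-q)$ and the bracket peak at $q=1/2$, so $\tilde\xi_{II}\le3.70A^2$. Since $\tilde\xi_{IJ}^2\le\tilde\xi_{II}\tilde\xi_{JJ}$, every observing schedule has
\begin{equation}
\rho_0[\tilde\xi]\le3.70A^2W_{\rm tot}/\sqrt2 .
\end{equation}

\begin{table}[t]
\caption{Upper bounds on $\rho$ at $A=2.8\times10^{-15}$, and the amplitude $A_1$ needed for unit SNR. The last column is the threshold implied by the SNRs of Ref.~\cite{Wang22}, which are linear in $A$.}
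\label{tab:surveys}
\begin{ruledtabular}
\begin{tabular}{lccc}
Survey (attitude) & $\rho\le$ & $A_1\ge$ & Ref.~\cite{Wang22}\\ \hline
Roman (fitted) & $0.0016$ & $7.0\times10^{-14}$ & $2.3\times10^{-15}$\\
Roman (known) & $6.0$ & $1.1\times10^{-15}$ & $2.3\times10^{-17}$\\
\textit{Gaia} (fitted) & $0.18$ & $6.6\times10^{-15}$ & $1.1\times10^{-15}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:surveys} lists the results. With the attitude fitted, Eq.~\eqref{eq:pinsker} shows that no test has a detection probability exceeding its false alarm probability by more than $0.0008$ for Roman or $0.09$ for \textit{Gaia}. These numbers refer to the stated noise parameters. A magnitude-dependent error model would rescale the bounds on $\rho$ through $W_{\rm tot}$, which can be considerably larger for \textit{Gaia}.

One source of the difference from Ref.~\cite{Wang22} is its noise spectrum, $\Delta t\,\sigma^2/(N_sN_m)$. Averaging over stars gives $\Delta t\,\sigma^2/N_s$, and the gain from repeated exposures is already contained in the cadence and duration. The forecasts of Refs.~\cite{Vaglio,MC} also have no factor $1/N_m$.

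\section{Conclusion}
\label{sec:conclusion}

We have determined the best weak-signal sensitivity of relative astrometry to an isotropic SGWB, for every field diameter. At fixed statistical weight, the optimum consists of two fields $99.7^\circ$ apart, measured along their arc. Its SNR is $2.7$ times that of an ideal all-sky survey, and no choice of additional fields or scanning law improves on it. For round images we have bracketed the optimum to $4\%$ in strain, and the exact optimal arrangement remains open.

We have also shown that the angular pattern can be measured with narrow fields. Two such fields at \textit{Gaia}'s basic angle retain at least $78\%$ of the all-sky SNR under any scanning law, and at least $124\%$ when spinning along a fixed great circle. Under uniform scanning they recover every multipole, with errors given by Eq.~\eqref{eq:errors}.

The upper bounds remain valid when further calibration parameters are fitted. The lower bounds of Sec.~\ref{sec:scan} do not include losses from those fits or from fitting the stellar parameters. All of the attaining designs also need stable or monitored angles between their fields. In particular, a staring pair cannot distinguish the background from a fluctuation of its basic angle with the same spectrum, whereas a spinning pair moves the signal to harmonics of the spin frequency.

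\end{document}
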